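\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\reals}{{\bf R}}
\newcommand{\bd}{\partial}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\title[The Robin comparison theorem without eigenfunctions]
{A proof of the Robin comparison theorem without eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Savo compares the first Robin eigenvalue of a compact Riemannian
manifold with that of a weighted problem on an interval, determined by the
inradius and by lower bounds for the Ricci curvature and the mean curvature of
the boundary. We give a short proof, for both signs of the boundary parameter,
which works directly with the two Rayleigh quotients. In normal coordinates,
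the lower bound follows from a truncation and one integration by parts, and
the upper bound from a pointwise inequality between densities. No
eigenfunction and no distributional Laplacian is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definition and basic facts}
Throughout, $\Omega$ is a compact connected Riemannian manifold of dimension
$n\geq2$ with smooth non-empty boundary, $N$ is the inner unit normal, and
$\Delta=-\operatorname{div}\nabla$. For $\sigma\in\reals$, the lowest
eigenvalue of the Robin problem
$$
\Delta f=\lambda f\quad\text{in }\Omega,\qquad
\frac{\bd f}{\bd N}=\sigma f\quad\text{on }\bd\Omega
$$
is given by Rayleigh's principle:
\begin{equation}\label{minmax}
\lambda_1(\Omega,\sigma)=\inf_{0\neq f\in H^1(\Omega)}
\frac{\int_\Omega\abs{\nabla f}^2+\sigma\int_{\bd\Omega}f^2}{\int_\Omega f^2}.
\end{equation}
The choice $f=1$ shows that it is negative when $\sigma<0$.

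\subsection{Known estimates and their proofs}
Sharp lower bounds for the first Dirichlet eigenvalue in terms of the inradius
are due to Hersch \cite{H} for convex plane domains, and to Li and Yau
\cite{LY} and Kasue \cite{K2} for manifolds. Savo \cite{S} found the Robin
counterpart, which is Theorem \ref{comp} below. Li and Wang \cite{LW} extended
it to the $p$-Laplacian, and Della Pietra and Piscitelli \cite{DP} treated
anisotropic operators on mean convex Euclidean domains.

The proofs in \cite{S} and \cite{LW} follow a common plan. One takes a positive
eigenfunction $u$ of the model problem and determines the sign of $u'$. One
then shows that $u\circ\rho$, where $\rho$ is the distance to the boundary, is a
weak supersolution or subsolution across the cut locus. For this, \cite{S}
splits the distribution $\Delta\rho$ into a regular and a singular part, while
\cite{LW} exhausts the complement of the cut locus by suitable smooth domains.
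Finally one converts the differential inequality into an eigenvalue bound. This
is done in \cite{S} by a Green formula against a positive eigenfunction of
$\Omega$, and in \cite{LW} by a Barta inequality derived from Picone's identity.

The aim of this note is to show that all three steps can be omitted. We keep
only the classical input of both proofs, namely normal coordinates and the
Heintze--Karcher comparison of their Jacobian.

Section \ref{main} states the theorem and explains the method and its sources.
Section \ref{pre} contains the preliminaries, with two short lemmas, and
Section \ref{proof} the proof. The Appendix treats the case of equality, which
is not needed for the theorem.

\section{Main result}\label{main}

\subsection{Comparison theorem}
Let $\rho=\operatorname{dist}(\cdot,\bd\Omega)$ and let $R=\max\rho$ be the
inradius. The mean curvature of $\bd\Omega$ is $\mathcal H=\frac1{n-1}\tr S$,
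where $S(X)=-\nabla_XN$; thus $\mathcal H=1$ for the Euclidean unit ball.
Following \cite{S}, for $K,H\in\reals$ we say that $\Omega$ has
\emph{curvature data $(K,H)$} if
$$
\Ric\geq(n-1)K\quad\text{on }\Omega,\qquad
\mathcal H\geq H\quad\text{on }\bd\Omega .
$$
Define the weight $\Theta$ by
$$
\Theta=y^{n-1},\qquad\text{where}\quad y''+Ky=0,\quad y(0)=1,\quad y'(0)=-H.
$$
Equivalently $y=s_K'-Hs_K$, where $s_K''+Ks_K=0$, $s_K(0)=0$, $s_K'(0)=1$.
We shall see in Lemma \ref{density} that $y>0$ on $[0,R)$. Denote by
$\lambda_1(R,\Theta,\sigma)$ the lowest eigenvalue of
\begin{equation}\label{model}
u''+\frac{\Theta'}{\Theta}u'+\lambda u=0,\qquad u'(0)=\sigma u(0),\qquad u'(R)=0.
\end{equation}

\begin{theorem}[Savo \cite{S}]\label{comp}
Suppose that $\Omega$ has curvature data $(K,H)$ and inradius $R$. Then
\begin{align*}
\lambda_1(\Omega,\sigma)&\geq\lambda_1(R,\Theta,\sigma)\qquad\text{if }\sigma>0,\\
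\lambda_1(\Omega,\sigma)&\leq\lambda_1(R,\Theta,\sigma)\qquad\text{if }\sigma<0.
\end{align*}
\end{theorem}

Equality is attained in every dimension, by geodesic balls in space forms and
by flat cylinders; see the Appendix.

\subsection{Method of proof}
Along a geodesic normal to the boundary, the volume density is $w\Theta$, where
$w$ is non-increasing and $w(0)=1$. Everything then depends on the sign of
$\lambda$ in the expression $u'^2-\lambda u^2$. If $\lambda\geq0$, the
inequality defining the model eigenvalue passes from $[0,R]$ to each shorter
interval $[0,s]$, and therefore survives multiplication of the weight by $w$.
This gives the lower bound. If $\lambda<0$, the expression is non-negative, and
$w\leq1$ is enough to give the upper bound.

The individual devices are known. The closest argument for the lower bound is
that of Prinari and Zagati \cite[Section 4]{PZ}. They prove the Dirichlet bound
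for convex Euclidean domains by integrating along normal segments and comparing
a non-increasing weight with a constant one; their comparison goes through a
monotone minimizer of the one-dimensional problem. Extending a function by a
constant is the usual way to compare intervals. It appears in
\cite[Section 3.1]{S}, applied to the model eigenfunction, and in
\cite[Section 3.1]{RBI} for Poincar\'e constants. The integration by parts in
Lemma \ref{key} is the one behind the second mean value theorem. The upper
bound is an instance of the method of interior parallels of Payne and
Weinberger \cite{PW}, used for negative Robin parameter in \cite{FK} and, in
Gauss space, in \cite{CG}. Our contribution is to apply these devices to
arbitrary test functions, so that they prove the whole of Theorem \ref{comp}
with no information about minimizers.

\section{Preliminary facts}\label{pre}

\subsection{The two quadratic forms}
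Rayleigh's principle for \eqref{model} is
\begin{equation}\label{minmaxoned}
\lambda_1(R,\Theta,\sigma)=\inf_{0\neq u\in H^1[0,R]}
\frac{\int_0^Ru'^2\Theta\,dr+\sigma u(0)^2}{\int_0^Ru^2\Theta\,dr}.
\end{equation}
(If $\Theta(R)>0$, problem \eqref{model} is a regular Sturm--Liouville problem.
If $\Theta(R)=0$, then $y(r)=s_K(R-r)/s_K(R)$, and \eqref{minmaxoned} is
\eqref{minmax} for radial functions on the ball of radius $R$ in the space form
of curvature $K$.) For $\lambda\in\reals$ put
\begin{align*}
Q_\lambda(f)&=\sigma\int_{\bd\Omega}f^2
 +\int_\Omega\big(\abs{\nabla f}^2-\lambda f^2\big),\\
q_\lambda(u)&=\sigma u(0)^2+\int_0^R(u'^2-\lambda u^2)\,\Theta\,dr.
\end{align*}
Then \eqref{minmax} and \eqref{minmaxoned} say that
\begin{equation}\label{forms}
\lambda\leq\lambda_1(\Omega,\sigma)\iff Q_\lambda\geq0,\qquad
\lambda\leq\lambda_1(R,\Theta,\sigma)\iff q_\lambda\geq0 .
\end{equation}
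By density, either form is non-negative on $H^1$ as soon as it is non-negative
on functions which are smooth up to the boundary.

\subsection{Normal coordinates}
We recall the standard facts; see for example \cite{HK,Sak}. For
$x\in\bd\Omega$ let $\gamma_x(r)=\exp_x(rN_x)$, and let $c(x)>0$ be the largest
$r$ for which $\rho(\gamma_x(r))=r$. Clearly $\max c=R$. The map
$(r,x)\mapsto\gamma_x(r)$ is a diffeomorphism from $\{0\leq r<c(x)\}$ onto an
open subset of full measure in $\Omega$, on which $\rho=r$. Its Jacobian
$\theta(r,x)$ is smooth and positive, and $\theta(0,x)=1$. Changing variables,
we get for every Lipschitz function $f$:
\begin{equation}\label{normal}
Q_\lambda(f)=\int_{\bd\Omega}\Big[\sigma f(x)^2+\int_0^{c(x)}
\big(\abs{\nabla f}^2-\lambda f^2\big)(\gamma_x(r))\,\theta(r,x)\,dr\Big]dx .
\end{equation}

The next lemma is the Heintze--Karcher comparison \cite{HK}; for the positivity
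of $\Theta$ compare \cite{K1}. We include the usual proof.

\begin{lemma}\label{density}
The function $y$ is positive on $[0,R)$. For each $x\in\bd\Omega$, the ratio
$\theta(\cdot,x)/\Theta$ is non-increasing on $[0,c(x))$. In particular
$\theta(r,x)\leq\Theta(r)$ on that interval.
\end{lemma}

\begin{proof}
Let $S_r$ be the shape operator of $\{\rho=r\}$ at $\gamma_x(r)$, with respect
to $\gamma_x'$. The first variation of area and the traced Riccati equation
\cite[Chapter 3]{G} are
$$
\theta'/\theta=-\tr S_r,\qquad
(\tr S_r)'=\abs{S_r}^2+\Ric(\gamma_x',\gamma_x').
$$
Since $\abs{S_r}^2\geq(\tr S_r)^2/(n-1)$, the function
$h=\theta(\cdot,x)^{1/(n-1)}$ satisfies
$$
h''+Kh\leq0,\qquad h(0)=1,\qquad h'(0)=-\mathcal H(x)\leq-H.
$$
The Wronskian $h'y-hy'$ is therefore non-positive at $0$, and its derivative
$(h''+Kh)y$ is non-positive as long as $y>0$. Hence, up to the first zero of
$y$, the ratio $h/y$ is non-increasing and $h\leq y$. As $h>0$ on $[0,c(x))$,
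the function $y$ has no zero there. Choosing $x$ with $c(x)=R$ gives the first
assertion.
\end{proof}

\subsection{Main lemma}

\begin{lemma}\label{key}
Suppose that $\lambda\geq0$ and $q_\lambda\geq0$. Let $0<b<R$ and
$u,w\in C^1[0,b]$, with $w\geq0$, $w'\leq0$ and $w(0)=1$. Then
$$
\sigma u(0)^2+\int_0^b(u'^2-\lambda u^2)\,w\,\Theta\,dr\geq0 .
$$
\end{lemma}

\begin{proof}
For $s\in[0,b]$ put
$$
G(s)=\sigma u(0)^2+\int_0^s(u'^2-\lambda u^2)\,\Theta\,dr .
$$
The truncation $u_s(r)=u(\min\{r,s\})$ belongs to $H^1[0,R]$, and
\begin{equation}\label{trunc}
G(s)=q_\lambda(u_s)+\lambda u(s)^2\int_s^R\Theta\,dr\geq0 .
\end{equation}
Integrating by parts, we find that the quantity to be estimated is
\begin{equation}\label{parts}
G(0)+\int_0^bG'w\,dr=G(b)w(b)-\int_0^bGw'\,dr,
\end{equation}
and this is non-negative because $G\geq0$, $w\geq0$ and $w'\leq0$.
\end{proof}

\section{Proof of the comparison theorem}\label{proof}

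\subsection{The lower bound}\label{lower}
Let $\sigma>0$ and $\lambda=\lambda_1(R,\Theta,\sigma)$. Then $\lambda\geq0$
and $q_\lambda\geq0$. Take $f\in C^\infty(\Omega)$ and $x\in\bd\Omega$. By
Lemma \ref{density}, we may apply Lemma \ref{key} to $u=f\circ\gamma_x$ and
$w=\theta(\cdot,x)/\Theta$, for any $b<c(x)$. The integrand is bounded, so we
can let $b\to c(x)$:
$$
\sigma f(x)^2+\int_0^{c(x)}(u'^2-\lambda u^2)\,\theta(r,x)\,dr\geq0 .
$$
Since $\abs{\nabla f}(\gamma_x(r))\geq\abs{u'(r)}$, the bracket in
\eqref{normal} is non-negative for every $x$. Thus $Q_\lambda(f)\geq0$, and
$\lambda\leq\lambda_1(\Omega,\sigma)$ by \eqref{forms}. \qed

\subsection{The upper bound}\label{upper}
Let $\sigma<0$ and $\lambda=\lambda_1(\Omega,\sigma)$. Then $\lambda<0$ and
$Q_\lambda\geq0$. Take $u\in C^\infty[0,R]$ and apply \eqref{normal} to the
Lipschitz function $u\circ\rho$. Since $u'^2-\lambda u^2\geq0$,
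$\theta\leq\Theta$ and $c\leq R$, we obtain
\begin{equation}\label{chain}
\begin{aligned}
0\leq Q_\lambda(u\circ\rho)
&=\int_{\bd\Omega}\Big[\sigma u(0)^2
 +\int_0^{c(x)}(u'^2-\lambda u^2)\,\theta(r,x)\,dr\Big]dx\\
&\leq\abs{\bd\Omega}\,q_\lambda(u).
\end{aligned}
\end{equation}
Thus $q_\lambda\geq0$, and $\lambda\leq\lambda_1(R,\Theta,\sigma)$ by
\eqref{forms}. This completes the proof of Theorem \ref{comp}. \qed

\subsection{Two remarks}
The exponent $2$ played no role. Replacing each square by the $p$-th power of
the absolute value, $1<p<\infty$, and $H^1$ by $W^{1,p}$, the same lines prove
the corresponding inequalities of \cite{LW} for the $p$-Laplacian. Also,
truncation preserves the condition $u(0)=0$. Hence Section \ref{lower}, applied
to functions vanishing on the boundary, proves Kasue's Dirichlet estimate
\cite{K2}.

\section{Appendix: the case of equality}

The manifolds for which equality holds are described geometrically in
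\cite{LW}, following \cite{K2}. The proof above gives a criterion in terms of
volume. Here, and only here, we use that the infima \eqref{minmax} and
\eqref{minmaxoned} are attained by smooth positive functions.

\begin{prop}
Let $\sigma\neq0$. Equality holds in Theorem \ref{comp} if and only if
$\abs{\Omega}=\abs{\bd\Omega}\int_0^R\Theta\,dr$.
\end{prop}

\begin{proof}
We have $\abs\Omega=\int_{\bd\Omega}\int_0^{c(x)}\theta\,dr\,dx$. By Lemma
\ref{density}, the volume condition is thus equivalent to
\begin{equation}\label{rigid}
c(x)=R\quad\text{and}\quad\theta(\cdot,x)=\Theta
\qquad\text{for almost every }x\in\bd\Omega .
\end{equation}
If \eqref{rigid} holds, then \eqref{normal} gives, for all $\lambda$ and all
smooth $f$ and $u$,
$$
Q_\lambda(f)\geq\int_{\bd\Omega}q_\lambda(f\circ\gamma_x)\,dx,\qquad
Q_\lambda(u\circ\rho)=\abs{\bd\Omega}\,q_\lambda(u).
$$
So $Q_\lambda\geq0$ if and only if $q_\lambda\geq0$, and the two eigenvalues
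agree.

Conversely, suppose that both are equal to $\lambda$. If $\sigma<0$, use a
positive minimizer $u$ of \eqref{minmaxoned} in \eqref{chain}. Then
$q_\lambda(u)=0$ and $u'^2-\lambda u^2>0$, which forces \eqref{rigid}.

If $\sigma>0$, use a positive minimizer $f$ of \eqref{minmax} in Section
\ref{lower}; note that now $\lambda>0$. Since $Q_\lambda(f)=0$, for almost
every $x$ both non-negative terms on the right of \eqref{parts} tend to $0$ as
$b\to c(x)$. By \eqref{trunc},
$$
G(s)\geq\lambda(\min f)^2\int_s^R\Theta\,dr>0\qquad\text{for }s<c(x).
$$
Hence $w'=0$, that is, $w=1$. Then $G(b)\to0$, and the same inequality gives
$c(x)=R$.
\end{proof}

Condition \eqref{rigid} holds for a geodesic ball in the space form of
curvature $K$, with $H$ the mean curvature of its boundary. It also holds, with
$K=H=0$, for $[0,2R]\times T^{n-1}$, where $T^{n-1}$ is a flat torus.

\end{document}
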